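# Sharp area bounds for multiple higher-order pole solutions with radiation in spinor Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the area, that is, the $L^1$ norm, of solutions of the spin-1 Gross–Pitaevskii equation that carry radiation together with any number of poles of any order. The bound is uniform in the positions of the poles and in the residue constants. Each eigenvalue contributes at most $\pi+2\arcsin\|b\|_\infty$, where $b$ is the off-diagonal block of the scattering matrix, and the remainder depends only on the radiation. A finer form weights each pole by a Poisson integral of $b$. For every integrable background, including those with spectral singularities, we determine the exact rate at which the area can grow as poles are added. The proof rests on a monotonicity formula for the singular values of a Hankel operator and on an inequality for the angles between two Jost subspaces.

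## 1 Introduction

An optically trapped Bose–Einstein condensate keeps its spin degrees of freedom and is governed by coupled Gross–Pitaevskii (GP) equations. Ieda, Miyakawa and Wadati [11] observed that, for a suitable attractive coupling, the one-dimensional spin-1 model is the integrable equation
$$
\mathrm iQ_t+Q_{xx}+2QQ^\dagger Q=0,\qquad Q=\begin{pmatrix}q_1&q_0\\ q_0&q_{-1}\end{pmatrix}. \tag{1.1}
$$
Its long-time behavior has been studied without solitons [7] and with simple poles [18].

Higher-order poles of the transmission coefficient give further solutions; see [2] for the scalar equation. For (1.1), Liu, Shen and Geng [14] formulated a Riemann–Hilbert (RH) problem with finitely many poles of arbitrary order, and proved that its reflectionless case reduces to a uniquely solvable linear system. Their theorem gives no estimate of the solution.

Several estimates are known for the scalar equation. The amplitude of a multisoliton is controlled by the sum of the imaginary parts of its poles [5, 8]. Koch and Tataru [13] obtained uniform results that allow multiple poles, for a fixed number of poles in a compact subset of the upper half-plane. Klaus and Shaw [12] related the $L^1$ norm of a real single-lobe potential to its number of eigenvalues. The $\ell^1$ theory of the discrete $SU(2)$ scattering transform is studied in [3, 15]. We know of no $L^1$ estimate, even for the scalar equation, that is uniform in the discrete data when radiation is present.

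In this work we prove such an estimate and find its best constant. The *area* of a potential is
$$
\mathcal A(Q)=\int_{\mathbb R}|Q(x)|_1\,dx,\qquad |Q|_1=\operatorname{tr}\sqrt{Q^\dagger Q}.
$$
For (1.1) one has $|Q|_1^2=|q_1|^2+2|q_0|^2+|q_{-1}|^2+2|q_1q_{-1}-q_0^2|$. A ferromagnetic (rank-one) soliton has area $\pi$, and a polar (rank-two) soliton has area $2\pi$.

Our results have two parts. First, a Schwartz solution with $N$ eigenvalues, counted with multiplicity, and no spectral singularities satisfies
$$
\mathcal A(Q(\cdot,t))\le\big(\pi+2\arcsin\|b\|_\infty\big)N+C(b,t). \tag{1.2}
$$
The constant is explicit and independent of the discrete data (Corollary 3.2). This follows from Theorem 3.1, which holds for all integrable backgrounds with no spectral assumption.

Second, the excess over $\pi$ really occurs. For every integrable spin-1 background, the supremum of the area after adding $\mathcal N$ poles is $(\kappa+o(1))\mathcal N$, where
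$$
\kappa=2\pi+2\max_{\lambda\in\mathbb R}\big(\arcsin\beta_1(\lambda)+\arcsin\beta_2(\lambda)\big) \tag{1.3}
$$
and $\beta_1,\beta_2$ are the singular values of $b$ (Theorem 4.1). Thus any nonzero radiation raises the area that each added soliton can carry.

The starting idea comes from linear systems theory. Glover, Curtain and Partington [9] showed that the $L^1$ norm of a Hankel kernel is at most twice the trace norm of the operator. Propositions 3.6 and 3.7 are a nonlinear counterpart of their inequality. We also use the dressing method [19], the geometry of two subspaces [10], and Berezin's trace inequality [4].

Section 2 collects the scattering theory and describes the discrete spectrum by dressing matrices. Section 3 proves the upper bound, Section 4 proves its optimality, and Section 5 gives examples. Throughout, $\|\cdot\|$ is the operator norm and $|\cdot|_1$ is the trace norm. For a $2n\times2n$ matrix, the subscripts $\mathrm L,\mathrm R$ denote the first and last $n$ columns, and $\mathrm{UL},\mathrm{UR},\mathrm{DL},\mathrm{DR}$ denote the four blocks. For a matrix with $2n$ rows, the superscripts $1,2$ denote its upper and lower halves.

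## 2 Direct problem

### 2.1 Jost solutions and scattering matrix

We work at a fixed time and allow arbitrary $n\times n$ potentials $Q\in L^1(\mathbb R)$. Equation (1.1) is the case $n=2$, $Q=Q^{\mathrm T}$. The spectral problem is
$$
\psi_x=(-\mathrm i\lambda\sigma+U)\psi,\qquad 
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad 
U=\begin{pmatrix}0&Q\\-Q^\dagger&0\end{pmatrix}. \tag{2.1}
$$
Let $\psi_\pm=\mu_\pm e^{-\mathrm i\lambda x\sigma}$ be the Jost solutions, with $\mu_\pm\to I$ as $x\to\pm\infty$. Write $\psi_-=\psi_+S$, $a=S_{\mathrm{UL}}$ and $b=S_{\mathrm{DL}}$. We use the following standard facts [1, 6, 14].

**(J1)** For real $\lambda$, the matrices $\mu_\pm$ and $S$ are unitary, and $b=\psi_{+\mathrm R}^\dagger\psi_{-\mathrm L}$. The blocks $\mu_{-\mathrm L},\mu_{+\mathrm R}$ are analytic in $\mathbb C^+$, and $\mu_{+\mathrm L},\mu_{-\mathrm R}$ are analytic in $\mathbb C^-$. They are continuous up to $\mathbb R$ and tend to the corresponding columns of $I$ as $\lambda\to\infty$.

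**(J2)** For $\lambda\in\mathbb C^+\cup\mathbb R$,
$$
a(\lambda)=\psi_{+\mathrm L}(\bar\lambda)^\dagger\psi_{-\mathrm L}(\lambda),\qquad 
\psi_{-\mathrm R}(\bar\lambda)^\dagger\psi_{-\mathrm L}(\lambda)=0,\qquad 
\det a=\det(\mu_{-\mathrm L},\mu_{+\mathrm R}).
$$

**(J3)** If $v$ solves (2.1) at $\lambda\in\mathbb C^+$, then
$$
\lim_{x\to+\infty}e^{\mathrm i\lambda x}v=\begin{pmatrix}\psi_{+\mathrm L}(\bar\lambda)^\dagger v\\0\end{pmatrix},\qquad 
\lim_{x\to-\infty}e^{-\mathrm i\lambda x}v=\begin{pmatrix}0\\ \psi_{-\mathrm R}(\bar\lambda)^\dagger v\end{pmatrix}.
$$

**(J4)** Let $\mathcal S_+$ be the space of smooth functions on $[0,\infty)$ that decay rapidly with all derivatives. If $Q$ is Schwartz, then $b$ is Schwartz. Moreover, each of $\mu_{+\mathrm R},\mu_{-\mathrm L}$ is a constant plus $\int_0^\infty K(x,y)e^{\mathrm i\lambda y}dy$, where $x\mapsto K(x,\cdot)\in\mathcal S_+$ is smooth. Also $\mu^1_{+\mathrm R}=Q/(2\mathrm i\lambda)+O(\lambda^{-2})$.

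Since the propagators are unitary for real $\lambda$, Duhamel's formula gives
$$
\sup_{\lambda\in\mathbb R}\|S_Q(\lambda)-S_{\tilde Q}(\lambda)\|\le\int_{\mathbb R}\|Q-\tilde Q\|\,dx. \tag{2.2}
$$
Put $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. If $Q=Q^{\mathrm T}$, then $V^{\mathrm T}JV$ is independent of $x$ for every solution $V$ of (2.1). In that case $\psi_\pm$ and $S$ are symplectic.

Let $1\ge\beta_1(\lambda)\ge\dots\ge\beta_n(\lambda)$ be the singular values of $b(\lambda)$, and define
$$
\beta=\max_{\mathbb R}\beta_1,\qquad 
h(\zeta)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}\zeta}{|\lambda-\zeta|^2}\sum_{i=1}^n\arcsin\beta_i(\lambda)\,d\lambda,\quad \zeta\in\mathbb C^+. \tag{2.3}
$$
Because $a^\dagger a+b^\dagger b=I$, we have $\beta<1$ exactly when $\det a$ has no real zero, that is, when there is no spectral singularity. In that case $\arcsin\beta_i$ is the arctangent of the $i$-th singular value of the reflection coefficient $\gamma=ba^{-1}$.

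### 2.2 Hankel operators

Let $H_\pm$ be the vector-valued Hardy spaces of $\mathbb C^\pm$, with orthogonal projections $\Pi_\pm$. Suppose that $m(\lambda)$ is a constant plus $\int_0^\infty K(y)e^{\mathrm i\lambda y}dy$, with $K\in\mathcal S_+$. Put
$$
\Gamma[m]=\Pi_+m\,\Pi_-:H_-\to H_+ .
$$
The Fourier transform identifies both Hardy spaces with $L^2(0,\infty)$, and then
$$
(\Gamma[m]u)(y)=\int_0^\infty K(y+z)u(z)\,dz .
$$
This kernel is the restriction of a Schwartz function on $\mathbb R^2$ to a quadrant. Hence the singular values of $\Gamma[m]$ decay faster than any power.

For Schwartz $Q$ we define
$$
\Gamma_+=\Gamma[\mu_{+\mathrm R}(0,\cdot)],\qquad \Gamma_-=\Gamma[\mu_{-\mathrm L}(0,\cdot)],\qquad 
C(Q)=2\pi\big(|\Gamma_+|_1+|\Gamma_-|_1\big)<\infty .
$$

**Lemma 2.1.** *If $Q$ is Schwartz and $\det a$ has no zero in $\mathbb C^+\cup\mathbb R$, then*
$$
C(Q)\le\frac{2\pi\,|[\Pi_+,b]|_1}{\sqrt{1-\beta^2}} .
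$$

*Proof.* Take $x=0$. By (J1) and (J2), the matrix $(\mu_{-\mathrm L},\mu_{+\mathrm R})$ has a bounded analytic inverse in $\mathbb C^+$. Every $w\in H_+$ can therefore be written as $w=\mu_{-\mathrm L}u+\mu_{+\mathrm R}v$ with $u,v\in H_+$.

On the real line, $au=\mu_{+\mathrm L}^\dagger w$ and $S_{\mathrm{DR}}^\dagger v=\mu_{-\mathrm R}^\dagger w$. By unitarity of $S$, both $\|u\|$ and $\|v\|$ are at most $(1-\beta^2)^{-1/2}\|w\|$. Furthermore,
$$
\Gamma_+^*w=\Pi_-(bu+v)=\Pi_-bu,\qquad \Gamma_-^*w=\Pi_-(u+b^\dagger v)=\Pi_-b^\dagger v .
$$
The result follows because $|[\Pi_+,b]|_1=|\Pi_-b\Pi_+|_1+|\Pi_-b^\dagger\Pi_+|_1$. ∎

By Peller's theorem [16], $|[\Pi_+,b]|_1$ is comparable to the homogeneous Besov norm of $b$ in $\dot B^1_{1,1}$.

### 2.3 Discrete spectrum

**Definition 2.2.** Let $\lambda_1,\dots,\lambda_{\mathcal N}\in\mathbb C^+$, with repetitions allowed. We call $Q$ a *dressing of $Q_0$ with poles $\lambda_1,\dots,\lambda_{\mathcal N}$ and degree $d$* if there is a matrix $M(x,\lambda)$ with the following properties.

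1. The product $(M-I)\prod_j(\lambda-\bar\lambda_j)$ is a polynomial in $\lambda$ of degree less than $\mathcal N$, with coefficients locally absolutely continuous in $x$.
2. $M$ is unitary for real $\lambda$, and the Blaschke product $\det M$ has degree $d$.
3. With $U_0$ built from $Q_0$ as in (2.1),
$$
M_x=(-\mathrm i\lambda\sigma+U)M-M(-\mathrm i\lambda\sigma+U_0). \tag{2.4}
$$

Expanding (2.4) at infinity gives
$$
Q-Q_0=2\mathrm i\lim_{\lambda\to\infty}\lambda M_{\mathrm{UR}}. \tag{2.5}
$$
Dressings can be composed: the lists of poles are concatenated and the degrees add. Repeated entries in the list describe higher-order poles.

The basic example is the classical *Darboux step of rank $r$* [19]. Let $\zeta=\xi+\mathrm i\eta\in\mathbb C^+$. Let $V$ be a $2n\times r$ solution of rank $r$ of (2.1) for $Q_0$ at $\lambda=\zeta$, and let $p(x)$ be the orthogonal projection onto its range. Put
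$$
M=I-\frac{2\mathrm i\eta}{\lambda-\bar\zeta}\,p,\qquad Q=Q_0+4\eta\,p_{\mathrm{UR}}. \tag{2.6}
$$
Then $U-U_0=2\eta[\sigma,p]$, and (2.4) reduces to
$$
p_x=(1-p)(-\mathrm i\zeta\sigma+U_0)p+p(\mathrm i\bar\zeta\sigma-U_0)(1-p).
$$
This is the equation satisfied by the projection onto the range of $V$. So (2.6) is a dressing with pole $\zeta$ and degree $r$. The identity (2.4) also holds for $\eta<0$.

We call the step *symmetric* if $Q_0=Q_0^{\mathrm T}$, $r=n$ and $V^{\mathrm T}JV=0$. The range of $V$ is then a Lagrangian plane. For the graph of a symmetric matrix $W$, the block $p_{\mathrm{UR}}=(I+W^\dagger W)^{-1}W^\dagger$ is symmetric. Such graphs are dense among Lagrangian planes, so a symmetric step gives $Q=Q^{\mathrm T}$.

**Lemma 2.3.** *Suppose that $Q_0,Q\in L^1$ are related by (2.4), with $M$ of the form (2.6). Suppose also that $p(+\infty)=\operatorname{diag}(p_+,0)$ and $p(-\infty)=\operatorname{diag}(0,p_-)$. Then*
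$$
a=\Big(I-\frac{2\mathrm i\eta}{\lambda-\bar\zeta}\,p_+\Big)a_0,\qquad b=b_0 .
$$

*Proof.* The limits $M(\pm\infty)$ commute with $\sigma$, so $\psi_\pm=M\psi_{0,\pm}M(\pm\infty)^{-1}$. Hence $S=M(+\infty)S_0M(-\infty)^{-1}$, and we read off the left blocks. ∎

**Proposition 2.4.** *Let $Q\in L^1$, and suppose that $\det a$ has finitely many zeros $\zeta_k$ in $\mathbb C^+$, of total multiplicity $N$. Let $\nu_k$ be the order of the pole of $a^{-1}$ at $\zeta_k$. Then $Q$ is a dressing of degree $N$ of a potential $Q_0\in L^1$, with $\zeta_k$ listed $\nu_k$ times. The potential $Q_0$ has the same $b$, and $\det a_0$ has no zero in $\mathbb C^+$. If $Q$ is Schwartz, so is $Q_0$.*

*Proof.* Let $\zeta=\xi+\mathrm i\eta$ be one of the zeros, and let the $r$ columns of $c$ be a basis of $\ker a(\zeta)^\dagger$. By (J2), $V=\psi_{+\mathrm L}(\bar\zeta)c$ is orthogonal to $\psi_{-\mathrm L}(\zeta)$. Hence $V=\psi_{-\mathrm R}(\bar\zeta)c'$ for a constant matrix $c'$.

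Let $p$ project onto the range of $V$. Apply (2.6) to $Q$ with $\bar\zeta$ in place of $\zeta$, and invert the resulting matrix. This shows that $Q$ is a dressing of $\tilde Q=Q-4\eta p_{\mathrm{UR}}$, by the matrix $M$ in (2.6).

The two expressions for $V$ show that $p$ has the limits required in Lemma 2.3, where $p_+$ projects onto $\ker a(\zeta)^\dagger$. The lower half of $\mu_{+\mathrm L}(x,\bar\zeta)$ is
$$
\int_x^\infty e^{2\mathrm i\bar\zeta(x-x')}Q(x')^\dagger\mu^1_{+\mathrm L}(x',\bar\zeta)\,dx' .
$$
This function is integrable near $+\infty$, and it decays rapidly with all derivatives if $Q$ does. The upper half tends to $I$. Thus $p_{\mathrm{UR}}$ has the same decay, and the argument at $-\infty$ is identical. So $\tilde Q$ is integrable, and it is Schwartz if $Q$ is.

By Lemma 2.3, $\tilde b=b$ and $\det\tilde a$ has $r$ fewer zeros. The leading Laurent coefficient $L$ of $a^{-1}$ at $\zeta$ satisfies $La(\zeta)=0$, that is, $L(I-p_+)=0$. The factor in Lemma 2.3 equals $I-p_+$ at $\zeta$. Therefore $\tilde a^{-1}$ has a pole of lower order at $\zeta$, and the orders at the other zeros are unchanged. Iteration proves the claim. ∎

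The number $\nu_k$ is also the order of the pole of $\mu_{-\mathrm L}a^{-1}$ in the RH problem of [14]. In the notation used there, $\nu_k\le m_k+1$.

## 3 Inverse problem

### 3.1 The area bound

Fix a list of poles and a degree $d$. For $Q_0\in L^1$, with $\beta$ and $h$ given by (2.3) for $Q_0$, put
$$
E(Q_0)=\min\Big\{d\arcsin\beta,\ \sum_{j=1}^{\mathcal N}h(\lambda_j)\Big\}.
$$

**Theorem 3.1.** *Let $Q$ be a dressing of $Q_0\in L^1$ with poles $\lambda_1,\dots,\lambda_{\mathcal N}$ and degree $d$.*

*(a) If $Q_0$ is Schwartz, then*
$$
\mathcal A(Q)\le\pi d+2E(Q_0)+C(Q_0).
$$

*(b) For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $Q_0$ and $\varepsilon$, such that*
$$
\mathcal A(Q)\le\pi d+2E(Q_0)+\varepsilon(d+\mathcal N)+C_\varepsilon .
$$

*(c) One has $\mathcal A(Q-Q_0)\le d\big(\pi+2\int\|Q_0\|\,dx\big)$. In particular, $Q\in L^1$.*

No assumption is made on the spectrum of $Q_0$. For the solutions considered in [14], the theorem takes the following form.

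**Corollary 3.2.** *Let $Q(x,t)$ be a Schwartz solution of (1.1) without spectral singularities, and let $b$ be computed at $t=0$. With $N,\zeta_k,\nu_k$ as in Proposition 2.4, for all $t\in\mathbb R$,*
$$
\mathcal A(Q(\cdot,t))\le\pi N+2\min\Big\{N\arcsin\beta,\ \sum_k\nu_kh(\zeta_k)\Big\}
+\frac{2\pi\,\big|[\Pi_+,e^{4\mathrm i\lambda^2t}b]\big|_1}{\sqrt{1-\beta^2}} . \tag{3.1}
$$

*Proof.* The function $\det a$ tends to $1$ at infinity and has no real zero, so it has finitely many zeros. At time $t$ the scattering coefficients are $a$ and $e^{4\mathrm i\lambda^2t}b$. Combine Proposition 2.4, Theorem 3.1(a) and Lemma 2.1. ∎

The residue constants do not appear in (3.1), and the first entry of the minimum gives (1.2). When $b=0$, only the term $\pi N$ remains.

We now turn to the proof of Theorem 3.1, beginning with some preliminary statements.

### 3.2 Trace inequalities

Define on $[0,1]$
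$$
\varphi(s)=\arcsin\sqrt s,\qquad g_\ell=\min\{\varphi',\ell\},\qquad \varphi_\ell(s)=\int_0^sg_\ell .
$$
Thus $\varphi'(s)=1/(2\sqrt{s(1-s)})$, and $\varphi_\ell\uparrow\varphi$ as $\ell\to\infty$.

If $0\le T(x)\le1$ is locally absolutely continuous in trace norm, then
$$
\frac{d}{dx}\operatorname{tr}\varphi_\ell(T)=\operatorname{tr}\big(g_\ell(T)T_x\big)\quad\text{a.e.} \tag{3.2}
$$
This is immediate for polynomials. It extends, in integrated form, by uniform approximation of $g_\ell$.

**Lemma 3.3.** *Let $\iota$ be an isometry, $P$ an orthogonal projection, and $T=\iota^*P\iota$. Let $X=(1-P)XP$ have finite rank. Then*
$$
\big|\operatorname{tr}\big(g_\ell(T)\,\iota^*(X+X^*)\iota\big)\big|\le\min\{|X|_1,\ \|X\|\operatorname{rank}\iota\}.
$$

*Proof.* The trace equals $2\operatorname{Re}\operatorname{tr}(WX)$, where $W=P\iota\,g_\ell(T)\,\iota^*(1-P)$. By polar decomposition, $P\iota=V_1T^{1/2}$ and $(1-P)\iota=V_2(1-T)^{1/2}$, with $V_1,V_2$ partial isometries. Hence
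$$
\|W\|\le\max_s\sqrt{s(1-s)}\,g_\ell(s)\le\tfrac12 .
$$
Also $\operatorname{rank}W\le\operatorname{rank}\iota$. Both bounds follow. ∎

**Lemma 3.4.** *If $T\ge0$ and $R$ are trace class and $T+R^*R\le1$, then*
$$
\operatorname{tr}\varphi(T+R^*R)\le\operatorname{tr}\varphi(T)+\tfrac\pi2|R|_1 .
$$

*Proof.* First let $R$ have rank one and norm $s\le1$. The eigenvalues $t_j$ of $T$ and $t_j'$ of $T+R^*R$ interlace. So the intervals $[t_j,t_j']\subset[0,1]$ do not overlap, and their total length is $s^2$.

The function $\varphi'$ is symmetric about $1/2$ and decreases on $(0,1/2)$. Its integral over these intervals is therefore at most
$$
2\varphi(s^2/2)=2\arcsin(s/\sqrt2)\le\tfrac\pi2s .
$$
In general, add the rank-one spectral components of $R^*R$ one at a time and use monotone convergence. ∎

For an operator $q$ and a subspace $\mathcal K$, let $q_{\mathcal K}$ denote the compression of $q$ to $\mathcal K$.

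**Lemma 3.5.** *Let $q_\pm$ be orthogonal projections of equal finite rank in an infinite-dimensional Hilbert space. Let $\sin\alpha_i$, with $\alpha_i\in[0,\pi/2]$, be the singular values of $q_+q_-$. For every subspace $\mathcal K$ of dimension $d$,*
$$
\operatorname{tr}\varphi\big((q_+)_{\mathcal K}\big)+\operatorname{tr}\varphi\big((q_-)_{\mathcal K}\big)\le\frac{\pi d}2+\min\Big\{d\max_i\alpha_i,\ \sum_i\alpha_i\Big\}.
$$

*Proof.* Choose orthonormal bases $e_i^\pm$ of the two ranges with $\langle e_i^+,e_j^-\rangle=\delta_{ij}\sin\alpha_i$. Then
$$
e_i^+=\sin\alpha_i\,e_i^-+\cos\alpha_i\,w_i ,
$$
where the $w_i$ are orthonormal and orthogonal to the range of $q_-$. If $\alpha_i=\pi/2$, we choose $w_i$ freely subject to these conditions.

For $0\le s\le1$, let $q(s)$ project onto the span of the vectors $\sin(s\alpha_i)e_i^-+\cos(s\alpha_i)w_i$. Then $q(1)=q_+$ and $q(0)q_-=0$. Moreover $q'=X+X^*$, where $X=(1-q)Xq$ has singular values $\alpha_i$.

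Apply (3.2) and Lemma 3.3 with $\iota$ the inclusion of $\mathcal K$, and let $\ell\to\infty$. This gives
$$
\operatorname{tr}\varphi\big((q_+)_{\mathcal K}\big)\le\operatorname{tr}\varphi\big(q(0)_{\mathcal K}\big)+\min\Big\{d\max_i\alpha_i,\sum_i\alpha_i\Big\}.
$$
Finally, $q(0)_{\mathcal K}\le1-(q_-)_{\mathcal K}$ and $\varphi(1-s)=\pi/2-\varphi(s)$. ∎

### 3.3 Reconstruction of the potential from Schmidt pairs

**Proposition 3.6.** *Let*
$$
m(\lambda)=\begin{pmatrix}0\\I\end{pmatrix}+\int_0^\infty K(y)e^{\mathrm i\lambda y}dy,\qquad K\in\mathcal S_+,
$$
*and suppose that $m^\dagger m=I$ on $\mathbb R$. Put $\Gamma=\Gamma[m]$ and $T=\Gamma^*\Gamma$. Define $k:\mathbb C^n\to L^2(0,\infty)$ by $kc=K^1(\cdot)^\dagger c$. Then*
$$
|K^1(0)|_1\le\lim_{\ell\to\infty}2\operatorname{tr}\big(k^*g_\ell(T)k\big).
$$

*Proof.* Let $s_j\in(0,1]$ be the nonzero singular values of $\Gamma$. Choose orthonormal systems $u_j,v_j$ with $\Gamma u_j=s_jv_j$ and $\Gamma^*v_j=s_ju_j$.

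These functions belong to $\mathcal S_+$ and have $H^2(0,\infty)$ Sobolev norms $O(s_j^{-1})$. By the Gagliardo–Nirenberg inequality, their supremum norms are $O(s_j^{-1/4})$. Since $\sum_js_j^{1/2}<\infty$, the Schmidt expansion of $K(y+z)$ converges absolutely and uniformly. In particular,
$$
K^1(0)=\sum_js_j\,v_j^1(0)\,u_j(0)^\dagger . \tag{3.3}
$$

Integration by parts gives $s_jv_j'=-K(\cdot)u_j(0)-\Gamma u_j'$. Take the real part of the inner product with $v_j$:
$$
-\tfrac12s_j|v_j(0)|^2=-s_j|u_j(0)|^2+\tfrac12s_j|u_j(0)|^2 .
$$
Thus $|v_j(0)|=|u_j(0)|$.

Next, the identity $m^\dagger m=I$ implies
$$
K^2(z)+\int_0^\infty K(y)^\dagger K(y+z)\,dy=0,\qquad z>0 .
$$
Multiplying by $u_j(z)$ and integrating gives $s_jv_j^2(0)=-(Tu_j)(0)=-s_j^2u_j(0)$. Consequently,
$$
|v_j^1(0)|^2=(1-s_j^2)\,|u_j(0)|^2 . \tag{3.4}
$$

We have $k^*u=(\Gamma u)^1(0)$. So $k^*$ vanishes on $\ker T$, and $k^*u_j=s_jv_j^1(0)$. By (3.4) and monotone convergence,
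$$
2\operatorname{tr}\big(k^*g_\ell(T)k\big)=\sum_j2g_\ell(s_j^2)\,s_j^2(1-s_j^2)|u_j(0)|^2\ \uparrow\ \sum_js_j\,|v_j^1(0)|\,|u_j(0)| .
$$
Terms with $s_j=1$ vanish on both sides. By (3.3), the last sum is at least $|K^1(0)|_1$. ∎

Now let $Q,Q_0,M$ be as in Theorem 3.1, and let $Q_1$ be any Schwartz potential. **For the rest of this section, $\mu_\pm$, $\Gamma_\pm$, $b$, $\beta$ and $h$ refer to $Q_1$.** This comparison potential is what allows us to treat backgrounds that are only integrable.

Put $\hat Q=Q-Q_0+Q_1$, and define
$$
T_+=\Gamma[M\mu_{+\mathrm R}]^*\,\Gamma[M\mu_{+\mathrm R}],\qquad 
T_-=\Gamma[M\mu_{-\mathrm L}]^*\,\Gamma[M\mu_{-\mathrm L}]\qquad\text{at }x=0 .
$$
The matrix $M$ is inner in $\mathbb C^+$ and has degree $d$. Therefore
$$
M^{-1}H_+=H_+\oplus\mathcal K,\qquad \dim\mathcal K=d,\qquad P:=M^\dagger\Pi_+M=\Pi_++P_{\mathcal K}, \tag{3.5}
$$
where $P_{\mathcal K}$ is the orthogonal projection onto $\mathcal K$.

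**Proposition 3.7.** *For each choice of sign,*
$$
\int_{\pm x>0}|\hat Q|_1\,dx\le2\operatorname{tr}\varphi(T_\pm)+2d\int_{\pm x>0}\|Q_0-Q_1\|\,dx .
$$

*Proof.* Put $m=M\mu_{+\mathrm R}$ and $Z=U_0-U_1$. For each $x$, the function $m$ satisfies the hypotheses of Proposition 3.6, and its kernel $K(x,\cdot)\in\mathcal S_+$ is locally absolutely continuous in $x$.

By (2.5) and (J4), $m^1=\hat Q/(2\mathrm i\lambda)+O(\lambda^{-2})$. Hence
$$
K^1(x,0)=-\tfrac12\hat Q(x). \tag{3.6}
$$

Let $\iota:H_-\to L^2(\mathbb R)$ be multiplication by $\mu_{+\mathrm R}(x,\cdot)$. This is an isometry, and
$$
T(x):=\Gamma[m]^*\Gamma[m]=\iota^*P\iota .
$$
From (2.1) and (2.4),
$$
m_x=-\mathrm i\lambda(\sigma+1)m+Um-MZ\mu_{+\mathrm R}.
$$
We compute the contribution of each term to $T_x$.

- The first term contributes $2\partial_yK^1$ to $\partial_xK^1$ and nothing to $\partial_xK^2$. Its contribution to the kernel of $T_x$ is
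$$
2\int_0^\infty\partial_s\big[K^1(s+y)^\dagger K^1(s+z)\big]ds=-2K^1(y)^\dagger K^1(z).
$$
- The second term contributes nothing, because $U^\dagger=-U$ and $U$ commutes with $\Pi_+$.
- The third term contributes $\iota^*[Z,P]\iota$, because $Z^\dagger=-Z$.

Thus
$$
T_x=-2kk^*+\iota^*[Z,P]\iota . \tag{3.7}
$$

Write $[Z,P]=X+X^*$ with $X=(1-P)ZP$. Since $Z$ commutes with $\Pi_+$, equation (3.5) gives $X=(1-P)ZP_{\mathcal K}$. Hence $|X|_1\le d\,\|Q_0-Q_1\|$.

Combining (3.2), (3.7) and Lemma 3.3, we find for every $L>0$ that
$$
\int_0^L2\operatorname{tr}\big(k^*g_\ell(T)k\big)dx\le\operatorname{tr}\varphi_\ell(T(0))-\operatorname{tr}\varphi_\ell(T(L))+d\int_0^L\|Q_0-Q_1\|\,dx .
$$
Discard the nonpositive term at $L$, and let $\ell\to\infty$ and $L\to\infty$. Monotone convergence, Proposition 3.6 and (3.6) give the assertion for the plus sign.

For the minus sign, let $\Sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix}$. Replace each potential $Q(x)$ by $Q(-x)^\dagger$, and replace $M(x,\lambda)$ by $\Sigma M(-x,\lambda)\Sigma$. Definition 2.2 is preserved. The new $\mu_{+\mathrm R}$ is $\Sigma\mu_{-\mathrm L}(-x,\lambda)$, so the new $T_+$ is $T_-$. ∎

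### 3.4 Proof of Theorem 3.1

We show that, for every Schwartz $Q_1$,
$$
\mathcal A(\hat Q)\le\pi d+2E(Q_1)+C(Q_1)+2d\int_{\mathbb R}\|Q_0-Q_1\|\,dx . \tag{3.8}
$$
Estimating the two half-lines separately would count each pole twice, so we estimate $T_+$ and $T_-$ together.

All operators below are taken at $x=0$. Write $m_+=\mu_{+\mathrm R}$ and $m_-=\mu_{-\mathrm L}$, so that $m_+^\dagger m_-=b$. Let
$$
B(\lambda)=\prod_{j=1}^{\mathcal N}\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},
$$
and let $\Pi_B$ project onto $H_-\ominus\bar BH_-$. Thus $\Pi_-=\Pi_B+\bar B\,\Pi_-B$. Since $M^{-1}(\lambda)=M(\bar\lambda)^\dagger$, the function $BM^{-1}$ is bounded and analytic in $\mathbb C^+$. Therefore $B\mathcal K\subset H_+$.

*Step 1: reduction to finite rank.* By (3.5),
$$
T_\pm=\Gamma_\pm^*\Gamma_\pm+\Pi_-m_\pm^\dagger P_{\mathcal K}m_\pm\Pi_- .
$$
The last operator has the same nonzero eigenvalues as
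$$
(m_\pm\Pi_-m_\pm^\dagger)_{\mathcal K}=(q_\pm)_{\mathcal K}+R_\pm^*R_\pm ,
$$
where
$$
q_\pm=m_\pm\Pi_Bm_\pm^\dagger,\qquad R_\pm=\Pi_-m_\pm^\dagger B\big|_{\mathcal K}=\Gamma_\pm^*B\big|_{\mathcal K}.
$$
The last equality uses $B\mathcal K\subset H_+$, and it shows that $|R_\pm|_1\le|\Gamma_\pm|_1$. Two applications of Lemma 3.4 give
$$
\operatorname{tr}\varphi(T_\pm)\le\operatorname{tr}\varphi\big((q_\pm)_{\mathcal K}\big)+\pi|\Gamma_\pm|_1 . \tag{3.9}
$$

*Step 2: the angles.* The operators $q_\pm$ are orthogonal projections of rank $n\mathcal N$. The nonzero singular values $\sin\alpha_i$ of $q_+q_-$ are those of $\Pi_Bb\,\Pi_B$. In particular, $\max_i\alpha_i\le\arcsin\beta$.

To bound their sum, consider the Hermitian symbol $\tilde b=\begin{pmatrix}0&b\\b^\dagger&0\end{pmatrix}$. The function $s\mapsto\arcsin|s|$ is convex on $[-1,1]$. Apply Jensen's inequality to each eigenvector of the compression $\Pi_B\tilde b\,\Pi_B$, as in [4]. This gives
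$$
2\sum_i\alpha_i\le\operatorname{tr}\big(\Pi_B\arcsin|\tilde b|\,\Pi_B\big).
$$
In the scalar case, the range of $\Pi_B$ has the orthonormal basis
$$
e_j(\lambda)=\bar B(\lambda)\,\frac{\sqrt{\operatorname{Im}\lambda_j/\pi}}{\lambda-\bar\lambda_j}\prod_{l<j}\frac{\lambda-\lambda_l}{\lambda-\bar\lambda_l},\qquad 1\le j\le\mathcal N .
$$
This remains true for repeated poles. The function $|e_j|^2$ is the Poisson kernel at $\lambda_j$, so the trace above equals $2\sum_jh(\lambda_j)$.

Lemma 3.5 now yields
$$
\operatorname{tr}\varphi\big((q_+)_{\mathcal K}\big)+\operatorname{tr}\varphi\big((q_-)_{\mathcal K}\big)\le\frac{\pi d}2+E(Q_1). \tag{3.10}
$$
Proposition 3.7, (3.9) and (3.10) prove (3.8).

*Step 3: choice of $Q_1$.* Taking $Q_1=Q_0$ proves (a), and taking $Q_1=0$ proves (c).

For (b), use (2.2) and the uniform continuity of $\arcsin$. They allow us to choose a Schwartz $Q_1$, depending only on $Q_0$ and $\varepsilon$, such that
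$$
2\int\|Q_0-Q_1\|\,dx\le\frac\varepsilon2,\qquad 2E(Q_1)\le2E(Q_0)+\frac\varepsilon2(d+\mathcal N)
$$
for all lists of poles and all degrees. Then (b) holds with $C_\varepsilon=C(Q_1)+\mathcal A(Q_0-Q_1)$. ∎

## 4 Optimality

Let $A^{\mathrm{sym}}_{\mathcal N}(Q_0)$ be the supremum of $\mathcal A(Q)$ over all potentials obtained from a symmetric $Q_0$ by $\mathcal N$ symmetric Darboux steps. Define $A^{(1)}_{\mathcal N}(Q_0)$ in the same way, using steps of rank one and arbitrary $Q_0$. The poles are arbitrary and may coincide.

**Theorem 4.1.** *Let $Q_0\in L^1$, and let $\beta_i,\beta$ be its scattering quantities.*

*(a) Let $Q_0$ be a symmetric $2\times2$ potential, and let $\kappa$ be given by (1.3). Then*
$$
A^{\mathrm{sym}}_{\mathcal N}(Q_0)\ge\kappa\mathcal N+\mathcal A(Q_0),\qquad 
\lim_{\mathcal N\to\infty}\frac{A^{\mathrm{sym}}_{\mathcal N}(Q_0)}{\mathcal N}=\kappa .
$$
*If $Q_0$ is Schwartz, then also $A^{\mathrm{sym}}_{\mathcal N}(Q_0)\le\kappa\mathcal N+C(Q_0)$.*

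*(b) For every $n$ and every $Q_0$, the same three statements hold for $A^{(1)}_{\mathcal N}(Q_0)$, with $\kappa$ replaced by $\pi+2\arcsin\beta$.*

Part (b) with $n=1$ applies to the spin-1 potentials $\operatorname{diag}(q,0)$. So both entries of the minimum in $E$ are optimal within the spin-1 class. The lower bounds come from the following construction.

**Proposition 4.2.** *Let $Q_0\in L^1$, $1\le r\le n$, $\xi\in\mathbb R$ and $\varepsilon>0$. For all sufficiently small $\eta>0$ there is a Darboux step of rank $r$ at $\zeta=\xi+\mathrm i\eta$ such that*
$$
\mathcal A(Q)\ge\mathcal A(Q_0)+r\pi+2\sum_{i=1}^r\arcsin\beta_i(\xi)-\varepsilon .
$$
*The step leaves $b$ unchanged and adds an $r$-fold zero to $\det a$. If $Q_0$ is symmetric and $r=n$, it can be chosen symmetric.*

*Proof.* In this proof, $\psi_\pm$ and $S=S(\xi)$ belong to $Q_0$.

*Step 1: angles of a plane.* For an $r$-plane $\mathcal P\subset\mathbb C^{2n}$, let $\sin^2\vartheta_i$ be the eigenvalues of $\operatorname{diag}(0,I)$ compressed to $\mathcal P$. The function $\Theta(\mathcal P)=\sum_i\vartheta_i$ is continuous. Call $\mathcal P$ *generic* if every $\vartheta_i$ lies in $(0,\pi/2)$.

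A generic plane has an orthonormal basis of vectors $(\cos\vartheta_i\,u_i;\ \sin\vartheta_i\,w_i)$, where $u_i$ and $w_i$ are orthonormal systems. Its projection therefore satisfies $|p_{\mathrm{UR}}|_1=\sum_i\sin\vartheta_i\cos\vartheta_i$.

The angles of $e^{y\sigma}\mathcal P$ satisfy $\tan\vartheta_i(y)=e^{-2y}\tan\vartheta_i$, so $\vartheta_i'=-2\sin\vartheta_i\cos\vartheta_i$. If $p^{\mathcal P}(y)$ denotes the projection onto this plane, then
$$
\int_0^\infty4|p^{\mathcal P}_{\mathrm{UR}}|_1\,dy=2\Theta(\mathcal P),\qquad 
\int_{-\infty}^04|p^{\mathcal P}_{\mathrm{UR}}|_1\,dy=r\pi-2\Theta(\mathcal P). \tag{4.1}
$$

*Step 2: choice of the plane.* Let $\mathcal P_0$ be spanned by the vectors $(c_i;0)$, where $c_1,\dots,c_r$ are the leading right singular vectors of $b(\xi)$. Then
$$
\Theta(\mathcal P_0)=0,\qquad \Theta(S\mathcal P_0)=\sum_{i\le r}\arcsin\beta_i(\xi).
$$
Generic planes form an open dense set. We can therefore choose $\mathcal P$ near $\mathcal P_0$ such that $\mathcal P$ and $S\mathcal P$ are generic and
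$$
2\Theta(S\mathcal P)-2\Theta(\mathcal P)>2\sum_{i\le r}\arcsin\beta_i(\xi)-\varepsilon . \tag{4.2}
$$
In the symmetric case, $\mathcal P_0$ is Lagrangian and $S$ is symplectic. Generic planes are also open and dense among Lagrangian planes, so $\mathcal P$ can be taken Lagrangian.

*Step 3: the limit $\eta\to0$.* Let the columns of $V_-$ be a basis of $\mathcal P$. Let $V$ solve (2.1) at $\zeta$ with $V(0)=\psi_-(0,\xi)V_-$. In the symmetric case this defines a symmetric step.

The function $W=e^{\mathrm i\zeta x\sigma}V$ satisfies
$$
W_x=e^{\mathrm i\zeta x\sigma}U_0e^{-\mathrm i\zeta x\sigma}W .
$$
Fix $y\ne0$. Between $0$ and $y/\eta$, the coefficient has norm at most $e^{2|y|}\|Q_0(x)\|$, and it converges pointwise to its value at $\eta=0$. By dominated convergence and Gronwall's inequality,
$$
W(y/\eta)\to V_-\quad(y<0),\qquad W(y/\eta)\to SV_-\quad(y>0).
$$

At $x=y/\eta$ we have $V=e^{-\mathrm i\xi x\sigma}e^{y\sigma}W$. The first factor is unitary and block diagonal, so it does not affect $|p_{\mathrm{UR}}|_1$. Put $D=Q-Q_0=4\eta p_{\mathrm{UR}}$. Fatou's lemma and (4.1) give
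$$
\liminf_{\eta\to0}\mathcal A(D)\ge r\pi+2\Theta(S\mathcal P)-2\Theta(\mathcal P). \tag{4.3}
$$

Since $|D|_1\le2r\eta$, the triangle inequality on $|x|<L$ and on $|x|>L$ gives
$$
\mathcal A(Q)\ge\mathcal A(Q_0)+\mathcal A(D)-8r\eta L-2\int_{|x|>L}|Q_0|_1\,dx .
$$
Let $\eta\to0$ and then $L\to\infty$. Together with (4.2) and (4.3), this proves the area inequality.

*Step 4: scattering data.* As $\eta\to0$,
$$
\psi_{+\mathrm L}(\bar\zeta)^\dagger V\to(SV_-)^1,\qquad \psi_{-\mathrm R}(\bar\zeta)^\dagger V\to V_-^2 .
$$
Both limits have rank $r$. By (J3), for small $\eta$ the projection $p$ has the limits required in Lemma 2.3. Also $Q\in L^1$ by Theorem 3.1(c). Lemma 2.3 gives the assertions about $a$ and $b$. ∎

*Proof of Theorem 4.1.* For (a), the degree is $d=2\mathcal N$, and
$$
h\le\max_{\mathbb R}(\arcsin\beta_1+\arcsin\beta_2).
$$
Hence $\pi d+2E(Q_0)\le\kappa\mathcal N$. Theorem 3.1(a) gives the bound for Schwartz backgrounds. Theorem 3.1(b) gives $\limsup A^{\mathrm{sym}}_{\mathcal N}/\mathcal N\le\kappa$ in general.

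For the lower bound, choose $\xi$ where the maximum in (1.3) is attained. Apply Proposition 4.2 with $r=2$, successively $\mathcal N$ times. Each step preserves $b$ and adds area at least $\kappa-\varepsilon$. Let $\varepsilon\to0$.

Part (b) is proved in the same way, with $r=1$, $d=\mathcal N$ and $E(Q_0)\le\mathcal N\arcsin\beta$. ∎

**Remark 4.3.** The real parts of the poles in Proposition 4.2 can be prescribed independently, and $h(\xi+\mathrm i\eta)\to\sum_i\arcsin\beta_i(\xi)$ as $\eta\to0$. Thus the weight $h$ in Theorem 3.1 has the optimal boundary value at every point of $\mathbb R$. We do not claim optimality for poles held at a fixed distance from $\mathbb R$, nor for the additive constant and its dependence on $t$.

## 5 Some explicit examples

**A background of constant polarization.** Let $Q_0=\rho(x)I_2$, where $\rho\ge0$ is integrable and $\alpha=\int\rho\,dx\le\pi/2$. At $\lambda=0$ the system (2.1) is a rotation through the angle $\alpha$, so $\beta_1(0)=\beta_2(0)=\sin\alpha$. The lower bound in Theorem 4.1 then coincides with the upper bound from Theorem 3.1(c). For every $\mathcal N$ we obtain the exact value
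$$
A^{\mathrm{sym}}_{\mathcal N}(Q_0)=2\alpha+(2\pi+4\alpha)\,\mathcal N .
$$
At $\alpha=\pi/2$ the background has a spectral singularity at the origin. Each added polar soliton can then carry area arbitrarily close to $4\pi$, twice its area in vacuum.

**Hyperbolic secant backgrounds.** Let $Q_0=\operatorname{diag}(A_1,A_2)\operatorname{sech}x$ with $A_1,A_2\ge0$. By the formula of Satsuma and Yajima [17], the singular values of $b$ are $|\sin\pi A_i|\operatorname{sech}\pi\lambda$. Therefore
$$
\kappa=2\pi\big(1+\operatorname{dist}(A_1,\mathbb Z)+\operatorname{dist}(A_2,\mathbb Z)\big),
$$
and $A^{\mathrm{sym}}_{\mathcal N}(Q_0)-\kappa\mathcal N$ is bounded in $\mathcal N$. The rate is periodic in each amplitude. It equals the vacuum value $2\pi$ exactly when the background is reflectionless.
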